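\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{exe}[teo]{Example}
\newtheorem{defini}[teo]{Definition}

\newcommand{\SL}{{\rm SL}}
\newcommand{\MT}{{\rm MT}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}

\title[Totally geodesic flows on Shimura varieties]{Totally geodesic flows on Shimura varieties without Ratner's theorem.}
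\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction.}

In \cite{UY}, Ullmo and Yafaev determined the topological closure of the image, in a Shimura variety, of a complex totally geodesic subvariety of the uniformising domain. They deduce the answer from Ratner's orbit closure theorem, which carries all the difficulty. The aim of this paper is to give a short direct proof. It uses no classification of invariant measures, no entropy and no linearisation theorem.

Let $(G,X)$ be a Shimura datum, $X^+$ a component of $X$ and $\pi\colon X^+\lto S=\Gamma\backslash X^+$ the quotient by an arithmetic group. For an algebraic group $M$ over $\QQ$ or $\RR$, we write $M^+$ for the neutral component of $M(\RR)$. Passing to the adjoint group changes neither $X^+$ nor $S$, so we assume, as in \cite{UY}, that $G$ is adjoint and $\Gamma\subset G(\QQ)\cap G^+$.

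A connected $\QQ$-group $H$ is \emph{of type $\cH$} if its radical is unipotent and the quotient by the radical is non-trivial and has no $\QQ$-simple factor with compact real points. The \emph{real weakly special} subvarieties of $S$ are the sets $\pi(H^+\cdot x)$ with $H\subset G$ of type $\cH$ and $x\in X^+$. We include points, which correspond to $H=1$. The Mumford-Tate group $\MT(F)$ of a subgroup $F$ of $G^+$ is the smallest $\QQ$-subgroup containing it. Totally geodesic subvarieties are taken to be connected; a finite union is treated one component at a time.

The statement to be proved is the main theorem of \cite{UY} (Theorem 1.4 there, made precise in Theorem 5.3). The logarithmic Ax-Lindemann theorem of that paper is independent of it and is not discussed here.

\begin{teo}[Ullmo-Yafaev]\label{main}
Let $\Theta$ be a complex totally geodesic subvariety of $X^+$. Then $\ol{\pi(\Theta)}$ is real weakly special. More precisely, $\Theta=F\cdot x$ for a connected semisimple Lie subgroup $F\subset G^+$ without compact factors, and
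$$
\ol{\pi(\Theta)}=\pi(H^+\cdot x),\qquad H=\MT(F).
$$
\end{teo}

It follows from the case of Ratner's theorem stated below, which we prove directly.

\begin{teo}\label{density}
Let $H$ be a linear algebraic group over $\QQ$ and $\Gamma\subset H(\QQ)\cap H^+$ an arithmetic subgroup. Let $F\subset H^+$ be a connected semisimple Lie subgroup without compact factors, contained in no proper $\QQ$-subgroup of $H$. Then $F\Gamma$ is dense in $H^+$.
\end{teo}

The usual route to Theorem \ref{density} has three stages: the classification of ergodic measures for unipotent flows (\cite{Ra1}, or \cite{MT}), the passage from measures to individual orbits (\cite{Ra2}, or \cite{DM2}), and the identification of the group $H$ (\cite{Sh1}). Einsiedler \cite{Ei} gave a short classification of $\SL_2(\RR)$-invariant measures. As he points out, it does not by itself give orbit closures, since these are not known beforehand to carry such a measure. Topological proofs are known for particular groups, notably $\SL_3(\RR)$ (\cite{Ma}, \cite{DM1}) and ${\rm SO}(n,1)$ (\cite{Sh2}, \cite{LO}). An effective general theorem is announced in \cite{LMMS}; we have not seen its proof.

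Our argument is topological and treats all groups at once. We choose a one-parameter unipotent subgroup $U=\{u_t\}$ of $F$, a suitably minimal $U$-invariant set $Y$ in the closure of $U\Gamma/\Gamma$, and a maximal connected algebraic group $L$ such that $L^+$ contains $U$ and preserves $Y$. We then follow two nearby points of $Y$ through all time scales. If they drifted apart modulo $L$ at some scale, $L$ could be enlarged. It follows that $u_thL$ converges in $H/L$, as $t\to\infty$, for an open set of $h$. So the orbit of every point in some open set is asymptotic to finitely many translates of $Y$. Almost every orbit is dense, hence $Y$ is the whole space.

Besides standard facts on algebraic groups, arithmetic groups and ergodic flows, we quote two results. They are the non-divergence estimate in the space of lattices (Theorem \ref{KM}) and the Mautner property of $\SL_2(\RR)$ (Theorem \ref{Mautner}). Both have short elementary proofs, and both phenomena are also used in the usual route.

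\section*{Acknowledgements.}

The use of minimal sets, and the rescaling of polynomial orbits to obtain extra invariance, are due to Margulis \cite{Ma} and Dani-Margulis \cite{DM1}. Sets which are minimal relative to a compact set are used in \cite{LO}, following McMullen, Mohammadi and Oh. Proposition \ref{compact} is a qualitative form of the avoidance principle of Lindenstrauss, Margulis, Mohammadi and Shah \cite{LMMS}, which sharpens \cite{DM2}. Lemma \ref{Zariski} is a topological analogue of an argument of \cite{MT} on measures carried by subvarieties. To our knowledge, the new points are the deduction of avoidance from non-divergence by a change of norm, Lemma \ref{arc}, and the passage through all scales in Proposition \ref{drift}.

\section{Totally geodesic subvarieties and Mumford-Tate groups.}

The two lemmas of this section are well known. We include the proofs so as not to depend on \cite{UY}.

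\begin{lem}\label{geodesic}
Let $\Theta\subset X^+$ be complex totally geodesic and $x\in\Theta$. Then $\Theta=F\cdot x$ with $F\subset G^+$ connected, semisimple and without compact factors.
\end{lem}

\begin{proof}
Let $\fk\oplus\fp$ be the Cartan decomposition at $x$ and $\fm\subset\fp$ the tangent space of $\Theta$. Then $\ff=[\fm,\fm]\oplus\fm$ is a Lie algebra and $\Theta$ is the orbit of $x$ under the corresponding group (\cite{He}, IV.7). Being stable under the Cartan involution, $\ff$ is reductive. Its centre is stable too and meets $[\fm,\fm]$ trivially, so it lies in $\fm$.

The complex structure $J$ of $\fp$ is ${\rm ad}(\xi)$ for some $\xi\in\fk$, and it preserves $\fm$. If $v$ is central in $\ff$ and $B$ is the Killing form of $G$, then $0=B(\xi,[v,Jv])=B(Jv,Jv)$, so $v=0$. Thus $\ff$ is semisimple. A compact factor fixes a point of $\Theta$, hence every point since it is normal. It can therefore be discarded.
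\end{proof}

\begin{lem}\label{MTgroup}
Let $F\neq1$ and $H$ be as in Theorem \ref{density}.
\begin{enumerate}
\item The group $H$ is connected, perfect and of type $\cH$.
\item There is a nilpotent $N\in\Lie(F)$ such that $U=\{u_t=\exp(tN)\}$ lies in no proper $\QQ$-subgroup of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
The connected perfect group $F$ lies in $[H^0,H^0]$, which is therefore $H$. The radical of a connected perfect group is unipotent. Moreover $F$ maps trivially to any quotient of $H$ with compact real points, so every such $\QQ$-quotient is trivial. This proves (1).

Choose a nilpotent $N_0\in\Lie(F)$ with a non-zero component in each simple factor. Its $F$-conjugates span $\Lie(F)$. So for each proper $\QQ$-subgroup $M$ of $H$, the condition $\Ad(f)N_0\in\Lie(M)_\RR$ defines a proper analytic subset of $F$. There are countably many $M$. Take $N=\Ad(f)N_0$ with $f$ outside all these subsets.
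\end{proof}

\section{Facts about lattices: non-divergence and generic points.}

Until the end of Section \ref{secdensity}, $F\neq 1$, $H$ and $\Gamma$ are as in Theorem \ref{density}, $N$ and $U$ are as in Lemma \ref{MTgroup}, and $\Omega=H^+/\Gamma$. Representations of $H$ are algebraic and finite dimensional, so $u_t$ acts on them polynomially in $t$. In each $\QQ$-representation $E$ we fix a $\Gamma$-stable lattice $E_\ZZ\subset E_\QQ$. The letter $I$ denotes a compact interval of length $|I|>0$.

\subsection{Quoted results.}

By Chevalley's theorem (\cite{Bo1}, 5.1), an algebraic subgroup defined over $k=\QQ$ or $\RR$ is the stabiliser of a $k$-line in a $k$-representation. For a $\QQ$-representation $E$, a Euclidean norm on $E_\RR$ and $\delta>0$, consider the closed set
$$
C(E,\|\cdot\|,\delta)=\{g\Gamma\in\Omega:\ \|gv\|\geq\delta\text{ for all }v\in E_\ZZ\setminus\{0\}\}.
$$
As $H$ has no non-trivial character, this set is compact when $E$ is faithful (Mahler's criterion), and $\Omega$ carries an $H^+$-invariant probability measure. See \cite{Bo2}, \S8 and \S13.

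For a non-zero primitive subgroup $\Delta$ of a lattice in a Euclidean space, let $p_\Delta$ be the exterior product of a basis of $\Delta$. Its norm is the covolume of $\Delta$. Only finitely many $\Delta$ have covolume below a given bound. The following is Theorem 5.2 of \cite{KM}, applied to polynomial maps by means of Proposition 3.2 of that paper.

\begin{teo}[Margulis, Dani, Kleinbock-Margulis]\label{KM}
For $r\geq1$ and $\eps>0$ there is $\delta(r,\eps)>0$ with the following property. Let $\Lambda$ be a lattice in a Euclidean space of dimension $r$ and $\{v_t\}$ a one-parameter unipotent group of linear maps. Suppose that $\sup_{t\in I}\|v_tp_\Delta\|\geq1$ for every non-zero primitive $\Delta\subset\Lambda$. Then the $t\in I$ for which $v_t\Lambda$ has a non-zero vector of length less than $\delta(r,\eps)$ form a set of measure at most $\eps|I|$.
\end{teo}

The second result is from \cite{Mo}. A half-page proof is given in Section 3 of \cite{Ei}.

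\begin{teo}[Mautner, Moore]\label{Mautner}
In a continuous unitary representation of $\SL_2(\RR)$, a vector fixed by the upper unipotent subgroup is fixed by $\SL_2(\RR)$.
\end{teo}

\subsection{Generic points.}

\begin{defini}
A point $g\Gamma\in\Omega$ is generic if $g^{-1}Ug$ lies in no proper $\QQ$-subgroup of $H$.
\end{defini}

The base point $e\Gamma$ is generic by the choice of $U$.

\begin{lem}\label{generic}
Let $y=g\Gamma$.
\begin{enumerate}
\item If $y$ is generic and $p$ is a rational vector of a $\QQ$-representation, not fixed by $H$, then $Ngp\neq0$. Thus the polynomial $u_tgp$ is not constant.
\item If $y$ is not generic, there are a $\QQ$-representation $E$ with $E^H=0$ and a non-zero $p\in E_\ZZ$ with $Ngp=0$.
\item If $y$ is generic and $M$ is an $\RR$-subgroup of $H$, then $my$ is generic for almost every $m\in M^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stabiliser of $p$ is a proper $\QQ$-subgroup, so it does not contain $g^{-1}Ug$.

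(2) Let $\QQ p$ be a line in a $\QQ$-representation $E_1$ whose stabiliser is a proper subgroup containing $g^{-1}Ug$. This unipotent group fixes $p$, and $p$ has non-zero image in $E=E_1/E_1^H$. If $v\in E_1$ has $H$-fixed image in $E$, then $h\mapsto hv-v$ is a homomorphism from the perfect group $H$ to $E_1^H$, hence zero. So $E^H=0$. Now clear denominators.

(3) By (2), the exceptional $m$ lie in countably many analytic sets $\{Nmgp=0\}$. By (1), none of these contains $e$.
\end{proof}

\subsection{A compact set of generic points.}

Call a Euclidean norm on $E_\RR$ \emph{admissible} if $\|p_\Delta\|\geq1$ for all non-zero primitive $\Delta\subset E_\ZZ$.

\begin{lem}\label{return}
Let $E$ be a $\QQ$-representation with an admissible norm, $\eps>0$ and $C=C(E,\|\cdot\|,\delta(\dim E,\eps))$. For any generic $y$ and any $I$, the set $\{t\in I: u_{Tt}y\notin C\}$ has measure at most $\eps|I|$ for all large $T$.
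\end{lem}

\begin{proof}
Write $y=g\Gamma$. By Theorem \ref{KM} it suffices to show that, for large $T$, we have $\sup_{t\in I}\|u_{Tt}gp_\Delta\|\geq1$ for all $\Delta$. These polynomials in $t$ have bounded degree and take the value $gp_\Delta$ at $0$. So the supremum is at least $c\|gp_\Delta\|$, with $c>0$ independent of $T$ and $\Delta$. This settles all but finitely many $\Delta$. For each remaining $\Delta$, either $H$ fixes $p_\Delta$ and the supremum is $\|p_\Delta\|\geq1$, or the supremum tends to infinity with $T$ by Lemma \ref{generic}(1).
\end{proof}

The constant $\delta$ does not depend on the norm. We exploit this by choosing norms in which the vectors killed by $N$ are short.

\begin{prop}\label{compact}
There is a compact set $K\subset\Omega$ of generic points with the following property. Given a generic $y$, an interval $I$ and $T_n\to\infty$, there are $t_n\in I$ such that a subsequence of $u_{T_nt_n}y$ converges to a point of $K$.
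\end{prop}

\begin{proof}
Let $E_0$ be a faithful $\QQ$-representation. Let $E_1,E_2,\dots$ list the non-zero $\QQ$-representations without $H$-fixed vectors, each one appearing infinitely often. Fix a Euclidean norm $|\cdot|$ on each representation, the same at each appearance, and put $\delta_j=\delta(\dim E_j,2^{-j-2})$.

On $E_0$, let $\|\cdot\|_0$ be a multiple of $|\cdot|$ large enough to be admissible. For $j\geq1$ put
$$
\|v\|_j^2=(\delta_j/j)^2\,|v|^2+\rho_j\,|Nv|^2 .
$$
This norm is admissible for large $\rho_j$. Indeed, covolumes increase with $\rho_j$, and only finitely many are less than $1$ when $\rho_j=0$. Each of these tends to infinity with $\rho_j$, because $N$ kills no non-zero rational vector of $E_j$ (Lemma \ref{generic}(1) with $g=e$). Fix such $\rho_j$ and set
$$
C_j=C(E_j,\|\cdot\|_j,\delta_j),\qquad K=\bigcap_{j\geq0}C_j .
$$

The set $K$ is compact since $C_0$ is. Suppose $g\Gamma\in K$ is not generic, and take $E$ and $p$ from Lemma \ref{generic}(2). For each $j\geq1$ with $E_j=E$, the inequality $\|gp\|_j\geq\delta_j$ reads $|gp|\geq j$. This cannot hold for infinitely many $j$. So $K$ consists of generic points.

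Finally $\sum_j2^{-j-2}<1$. By Lemma \ref{return}, for each $m$ and all large $n$ there is $t\in I$ with $u_{T_nt}y\in C_0\cap\dots\cap C_m$. A diagonal argument in the compact set $C_0$ finishes the proof.
\end{proof}

\section{Minimal sets.}

For $y\in\Omega$, let $\omega(y)$ be the set of limit points of $u_ty$ as $t\to+\infty$. It is closed and $U$-invariant. If $y$ is generic, it meets $K$ by Proposition \ref{compact} with $I=[1,2]$.

Consider the closed $U$-invariant subsets of $\ol{U\Gamma/\Gamma}$ which meet $K$. By compactness of $K$ and Zorn's lemma there is a minimal one, which we call $Y$. It contains generic points, and by minimality
\begin{equation}\label{minimal}
\omega(y)=\ol{Uy}=Y\quad\text{for every generic }y\in Y.
\end{equation}
Our goal is to prove that $Y=\Omega$. We fix a generic point $y_0=g\Gamma$ of $Y$.

\subsection{Local Zariski density.}

\begin{lem}\label{Zariski}
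For every neighbourhood $W$ of $e$ in $H^+$, the set $D_W=\{h\in W: hy_0\in Y\}$ is Zariski dense in $H$.
\end{lem}

\begin{proof}
By noetherianity, we may assume that $W$ is open and that the Zariski closure $Z$ of $D_W$ does not change when $W$ is shrunk. Suppose $uy_0=wy_0$ with $u\in U$ and $w\in W$. For $h\in D_W$ close enough to $e$, the element $uhu^{-1}w$ lies in $W$ and sends $y_0$ to $uhy_0\in Y$. Hence
$$
uZu^{-1}w\subset Z.
$$
Taking $w=u$ close to $e$ gives $UZ=Z$. So in general $Zu^{-1}w\subset Z$.

By (\ref{minimal}) there are $t_n\to\infty$, $w_n\to e$ in $W$ and $\gamma_n\in\Gamma$ with $u_{t_n}g\gamma_n=w_ng$. By the above, $Zg\gamma_n\subset Zg$. Equality holds by noetherianity. So $Zg$ is right invariant under the Zariski closure $M$ of the group generated by the $\gamma_n$.

The $\QQ$-group $M$ is the stabiliser of a line $\QQ p$, and $\gamma_np=\pm p$ because $\Gamma$ preserves a lattice. Then $u_{t_n}gp=\pm w_ngp$ is bounded, so the polynomial $u_tgp$ is constant. By Lemma \ref{generic}(1), $M=H$. As $e\in Z$, we get $Z=H$.
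\end{proof}

\subsection{Translations sending $Y$ into itself.}

The set
$$
\Sigma=\{h\in H^+: hY\subset Y\}
$$
is a closed semigroup containing $U$. Among the connected algebraic $\RR$-subgroups $L$ of $H$ with $U\subset L^+\subset\Sigma$, fix one of maximal dimension. Note that $L^+Y=Y$.

\begin{lem}\label{arc}
Let $\sigma\colon(-\eps,\eps)\lto\Sigma$ be an analytic and semi-algebraic arc with $\sigma(0)=e$. Then $\sigma$ takes its values in $L^+$.
\end{lem}

\begin{proof}
Put $D=L^+\sigma((-\eps,\eps))\subset\Sigma$. The product sets $D^n$ increase. They are analytic images of connected manifolds, so their Zariski closures are irreducible, and hence equal to a fixed $M$ for large $n$. Being a Zariski closed semigroup, $M$ is a connected algebraic $\RR$-group, and it contains $L$. As $D\subset M^+$, it is enough, by maximality of $L$, to prove that $M^+\subset\Sigma$.

For large $n$ the set $D^n$ is semi-algebraic and Zariski dense in $M$, so it has non-empty interior in $M^+$. By Lemma \ref{generic}(3) there is $m$ in this interior with $y=my_0$ generic. Then $by\in Y$ for all $b\in M^+$ close to $e$.

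The Levi and Iwasawa decompositions give $M^+=K_MAV$. Here $K_M$ is a compact group, $V$ is a maximal unipotent subgroup, which we may take to contain $U$, and $A$ is a connected group normalising $V$. Taking successive normalisers in $V$, we get a chain of connected groups
$$
U=B_0\subset B_1\subset\dots\subset B_{r-1}=V\subset B_r=AV,
$$
each normal in the next. Suppose $B_i\subset\Sigma$. For $b\in B_{i+1}$ close to $e$,
$$
bUy\subset bB_iy=B_iby\subset Y,
$$
so $b\in\Sigma$ by (\ref{minimal}). Such $b$ generate $B_{i+1}$ as a semigroup. By induction, $AV\subset\Sigma$.

It follows that $\Sigma\cap M^+=(\Sigma\cap K_M)AV$. Now $\Sigma\cap K_M$ is a closed subsemigroup of a compact group, hence a group. So the semigroup $\Sigma\cap M^+$ is stable under inversion. It is a subgroup with non-empty interior, and therefore equals $M^+$.
\end{proof}

\subsection{Drift modulo $L$.}

Choose a real representation $E$ of $H_\RR$ and a non-zero $p\in E$ such that $L$ is the stabiliser of $[p]\in\PP(E)$. The orbit $\cO=H^+[p]$ is a semi-algebraic analytic submanifold of $\PP(E)$, open in its closure. The orbit map $H^+\lto\cO$ is a submersion, so it has local sections which are analytic and semi-algebraic (\cite{BCR}, \S2.9). The stabiliser of $[p]$ in $H^+$ has the form $\cC L^+$ with $\cC$ finite.

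\begin{lem}\label{transfer}
Let $h_n,w\in H^+$ and $t_n\in\RR$, and let $y\in\Omega$ belong to every $h_nY$. If $u_{t_n}y\to z$ and $u_{t_n}h_n[p]\to w[p]$, then $z\in w\,\cC Y$.
\end{lem}

\begin{proof}
There are $w_n\to w$ with $u_{t_n}h_n\in w_n\cC L^+$. So $w_n^{-1}u_{t_n}y$ lies in the closed set $\cC Y$.
\end{proof}

Let $d\geq0$ be the largest integer such that $N^dhp\neq0$ for some $h\in H^+$. The polynomials $u_thp$ have degree at most $d$. Whenever $N^dhp\neq0$, we have
\begin{equation}\label{limit}
\lim_{t\to\infty}u_th[p]=[N^dhp]\in\ol{\cO}.
\end{equation}
The heart of the proof is that this limit can lie in $\cO$ itself.

\begin{prop}\label{drift}
The set of $h\in H^+$ such that $N^dhp\neq0$ and $[N^dhp]\in\cO$ is open and non-empty.
\end{prop}

\begin{proof}
The set is open because $\cO$ is open in $\ol{\cO}$. By Lemma \ref{Zariski} there is a sequence $h_n\to e$ with
$$
h_n^{-1}y_0\in Y,\qquad N^dh_np\neq0 .
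$$
Say that an integer $k$ is \emph{reached} if, along a subsequence, there are $T_n\geq1$ and $\lambda_n\in\RR^\times$ such that the polynomials
$$
P_n(t)=\lambda_nu_{T_nt}h_np=\sum_{j=0}^dv_{n,j}t^j
$$
converge to $f(t)p$, with $f\in\RR[t]$ monic of degree $k$. Taking $T_n=\lambda_n=1$ shows that $0$ is reached. If $d$ is reached, then $[N^dh_np]=[v_{n,d}]$ tends to $[p]$ in $\ol{\cO}$, so it lies in $\cO$ for large $n$ and we are done. It remains to show that if $k<d$ is reached, then so is a larger integer.

\medskip
\emph{Step 1: the next time scale.} We have $v_{n,j}\to0$ for $j>k$, and $v_{n,d}\neq0$. Define $s_n>0$ by
$$
\max_{j>k}\ s_n^{j-k}\|v_{n,j}\|=1 .
$$
Then $s_n\to\infty$, and so $T'_n=s_nT_n\to\infty$. Along a subsequence,
$$
R_n(t):=s_n^{-k}P_n(s_nt)=s_n^{-k}\lambda_nu_{T'_nt}h_np\ \lto\ t^kQ(t),
$$
where $Q$ is a non-constant polynomial with values in $E$ and $Q(0)=p$. We will show that $Q(t)\in\RR p$ for all $t$. After rescaling $\lambda_n$, this says that $k+\deg Q$ is reached.

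\medskip
\emph{Step 2: the limit is an arc of $U$-fixed points of $\cO$.} The derivatives $dR_n/dt=T'_nNR_n$ converge and $T'_n\to\infty$. Hence $NQ=0$, that is, $U$ fixes $Q(t)$. For small $t\neq0$ and any $t_n\to t$ we have
\begin{equation}\label{curve}
u_{T'_nt_n}h_n[p]\lto[Q(t)].
\end{equation}
So $[Q(t)]$ is a point of $\ol{\cO}$ close to $[p]$, and thus lies in $\cO$. Using a local section, write $[Q(t)]=w(t)[p]$ for $|t|<\eps$, where $w$ is an analytic semi-algebraic arc in $H^+$ with $w(0)=e$. As $\Sigma$ is closed and $\cC$ is finite, we can shrink $\eps$ so that, for $c\in\cC$ and $|t|<\eps$,
\begin{equation}\label{components}
c^{-1}w(t)^{-1}\in\Sigma\ \Longrightarrow\ c^{-1}\in\Sigma .
\end{equation}

\medskip
\emph{Step 3: the arc $w^{-1}$ lies in $\Sigma$.} Let $I\subset(-\eps,\eps)\setminus\{0\}$. By Proposition \ref{compact}, along a subsequence there are $t_n\to t\in I$ such that $u_{T'_nt_n}y_0$ tends to a generic point $z$, which lies in $Y$. By (\ref{curve}) and Lemma \ref{transfer}, $z\in w(t)cY$ for some $c\in\cC$.

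The connected group $U$ fixes $w(t)c[p]=[Q(t)]$, so its conjugate $(w(t)c)^{-1}U\,w(t)c$ lies in $L^+$. Hence $w(t)cY$ is $U$-invariant, and (\ref{minimal}) gives
$$
Y=\ol{Uz}\subset w(t)cY .
$$
Thus $c^{-1}w(t)^{-1}\in\Sigma$, and $c^{-1}\in\Sigma$ by (\ref{components}). A positive power of $c$ lies in $L^+$, so $c\in\Sigma$ as well. Therefore $w(t)^{-1}\in\Sigma$. Since $I$ was arbitrary and $\Sigma$ is closed, this holds for all $|t|<\eps$.

By Lemma \ref{arc}, $w(t)\in L^+$. So $Q(t)\in\RR p$ for small $t$, and hence for all $t$.
\end{proof}

\section{Closures of totally geodesic flows.}

\subsection{Density in $\Omega$.}\label{secdensity}

We need the classical fact that $U$ is ergodic for the Haar measure. Lemma \ref{Zariski} makes its proof short.

\begin{lem}\label{ergodic}
For almost every $y\in\Omega$ we have $\omega(y)=\Omega$.
\end{lem}

\begin{proof}
By the ergodic theorem, it suffices to show that a $U$-invariant $\varphi\in L^\infty(\Omega)$ is constant. By the Jacobson-Morozov theorem, $U$ is the image of the upper unipotent group under a homomorphism $\SL_2(\RR)\lto F$. By Theorem \ref{Mautner}, the image $a$ of ${\rm diag}(2,1/2)$ fixes $\varphi$. Then $\|h\varphi-\varphi\|_2=\|a^nha^{-n}\varphi-\varphi\|_2$ for all $h\in H^+$ and $n\in\ZZ$. So $\exp(v)$ fixes $\varphi$ for every eigenvector $v\in\fh=\Lie(H^+)$ of $\Ad(a)$ with eigenvalue other than $1$. The subalgebra generated by these $v$ contains $N$. It is normalised by the remaining eigenspace, so it is an ideal.

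Thus $\varphi$ is invariant under a closed normal subgroup $R\supset U$ of $H^+$. As a function on $H^+$, it is then right invariant under the closed group $R'=\ol{R\Gamma}$. We have $Y\subset R'/\Gamma$, so the neutral component of $R'$ is Zariski dense in $H$ by Lemma \ref{Zariski}. Its Lie algebra $\fr$ is therefore an ideal of $\fh$. This component acts trivially on $\fh/\fr$, and by density so does $H$. Hence $\fr\supset[\fh,\fh]=\fh$. So $R'=H^+$ and $\varphi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
We may assume $F\neq1$. By Proposition \ref{drift} and Lemma \ref{ergodic}, there are $h,w\in H^+$ with $[N^dhp]=w[p]$ and $\omega(hy_0)=\Omega$. By (\ref{limit}), $u_th[p]\to w[p]$. Lemma \ref{transfer}, with $h_n=h$ and $y=hy_0$, gives
$$
\Omega=\omega(hy_0)\subset w\,\cC Y .
$$
Finitely many translates of the closed set $Y$ cover $\Omega$, so $Y$ has non-empty interior. By Lemma \ref{ergodic} it contains a dense $U$-orbit, hence $Y=\Omega$. Since $Y\subset\ol{U\Gamma/\Gamma}$ and $U\subset F$, the theorem follows.
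\end{proof}

\subsection{Passage to $S$.}

We return to the notation of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Theta=F\cdot x$ as in Lemma \ref{geodesic} and let $H=\MT(F)$. If $F=1$, then $\Theta$ is a point. Otherwise $H$ is perfect and of type $\cH$ by Lemma \ref{MTgroup}. Apply Theorem \ref{density} to the arithmetic group $\Gamma\cap H^+$ and take inverses. We find that $(\Gamma\cap H^+)F$ is dense in $H^+$, so
$$
\pi(\Theta)\subset\pi(H^+\cdot x)\subset\ol{\pi(\Theta)} .
$$

It remains to see that $\pi(H^+\cdot x)$ is closed. As $H$ is perfect, Chevalley's theorem makes it the stabiliser of a rational vector $q$ in a $\QQ$-representation of $G$. The orbit $\Gamma q$ lies in a lattice and $H(\RR)/H^+$ is finite. So the cosets $\gamma H^+$, $\gamma\in\Gamma$, form a locally finite family in $G^+$. The orbit map $G^+\lto X^+$ at $x$ is proper. Hence $\Gamma H^+\cdot x$ is a locally finite union of closed real analytic submanifolds of $X^+$, and its image is a closed real analytic subset of $S$.
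\end{proof}

\begin{exe}[Pila's question, see \cite{UY}]
Let $S$ be a product of two modular curves, $g\in\SL_2(\RR)$ and $\Theta=\{(\tau,g\tau):\tau\in\HH\}$. The Lie algebra of $F$ is the graph of $\Ad(g)$, a maximal subalgebra of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. It is defined over $\QQ$ exactly when $g$ is a real multiple of a rational matrix. In that case $\pi(\Theta)$ is a modular correspondence. In every other case $H=G$ and $\pi(\Theta)$ is dense in $S$.
\end{exe}

\end{document}
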